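\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of rates in the central limit theorem\\ for Banach valued dependent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bigot's bound on the rate of convergence in the central limit theorem for adapted stationary sequences with values in a separable Banach space and a moment of order $2+\delta$, $\delta\in\,]0,1]$. The error in one step of Lindeberg's method is written as a single series, whose terms are all treated alike. The hypotheses are unchanged. One numerical weight in the original statement, $k+2$, is corrected to $2k+\frac12$. A real-valued example shows that the original weight is false in general, and we recover the original inequality in every case where it gives the rate $O(n^{-\delta/2})$.
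\end{abstract}

\section*{Introduction}

Let $(\B,\norm\cdot)$ be a real separable Banach space, and let $T$ be an invertible bimeasurable transformation preserving a probability measure. We are given a non-decreasing filtration $\F_i=T^{-i}\F_0$ and a centered, $\F_0$-measurable, $\B$-valued random variable $X_0$. Put $X_i=X_0\circ T^i$, $S_0=0$ and $S_n=X_1+\dots+X_n$. When $n^{-1/2}S_n$ satisfies the central limit theorem (CLT) with Gaussian limit $G$, the speed of convergence can be measured by
\[
\Delta_n(f)=\bigl|\E f(n^{-1/2}S_n)-\E f(G)\bigr| .
\]
For $\delta\in\,]0,1]$ and $M\geq0$, we take $f$ in the class $\Lambda_{2+\delta}(\B,M)$ of twice Fr\'echet-differentiable real functions such that
\[
\norm{f''(0)}\leq M\qquad\text{and}\qquad \norm{f''(x)-f''(y)}\leq\norm{x-y}^\delta\quad\text{for all }x,y\in\B .
\]

Bounds on $\Delta_n(f)$ for smooth $f$ are due to Paulauskas, Zolotarev and Bentkus for independent variables, and to Utev for $\phi$-mixing sequences; an account is given in the introduction of \cite{Big24}. On the real line, Rio \cite{Rio97} adapted Lindeberg's method \cite{Lin22} to strongly mixing sequences by telescoping the derivatives of the test function along the past. Rates under projective conditions were obtained by Dedecker and Rio \cite{DR08} and by Dedecker, Merlev\`ede and Rio \cite{DMR09}. For recent real-valued results by Stein's method, under other dependence conditions, see \cite{HL26}.

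In an arbitrary separable Banach space, Bigot \cite[Theorem 1.1]{Big24} bounded $\Delta_n(f)$ on $\Lambda_{2+\delta}(\B,M)$ by projective coefficients. Her proof is the only one we know. It introduces an independent copy of the sequence and splits the error into five terms. The first of these is split again, and its main part is estimated in two different ways.

The purpose of this paper is to give a simpler proof. We also use Lindeberg's method, but when telescoping the first derivative we keep the exact average of the second derivative along each step of the walk. Up to the usual Taylor remainder, the error is then one series, \eqref{eq:series} below. Centering its general term leaves a covariance and a difference of means, and each is bounded once. No independent copy is needed, and the diagonal terms and the tail of the covariance series belong to the same series as the other terms.

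Several ingredients are borrowed. The telescoping of derivatives and the reduction to a one-step inequality follow \cite{Rio97} and \cite[Proposition 4.1]{DR08}. Identity \eqref{eq:cov}, the use of $\sup_k\E\norm{S_k}^2/k$, and the choice between two coefficients according to the larger of two gaps all appear in \cite{Big24}; we prove what we use. Writing second moments as projective tensors is standard, see \cite{JK15} and, for Gaussian approximation, \cite{BC25}.

The inequality printed in \cite{Big24} cannot be proved exactly as it stands, because of a miscount which affects one numerical weight. In Section \ref{sec:banach} we state the theorem with the corrected weight and compare it with the printed one. Section \ref{sec:real} shows that a correction is needed even when $\B=\R$. All proofs are in Section \ref{sec:proofs}, and that of the theorem is contained in Section \ref{sec:main}.

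We write $\E_m$ for $\E(\,\cdot\mid\F_m)$, and $\norm\cdot_p$ for the $\mathbb L^p$ norm of a real random variable.

\section{Rates of convergence in a separable Banach space}\label{sec:banach}

Fix $\delta\in\,]0,1]$ and suppose that $\E\norm{X_0}^{2+\delta}<\infty$. We recall the basic properties of the projective tensor product $\B\widehat\otimes_\pi\B$ (see \cite[Chapter 2]{Rya02}). It is a separable Banach space in which $\norm{x\otimes y}=\norm x\norm y$. Its dual is isometric to the space of continuous bilinear forms on $\B$, through $\dual A{x\otimes y}=A(x,y)$.

In this notation, the coefficients of \cite{Big24} are, for $k\geq1$,
\begin{align*}
\gamma(k)&=\E\norm{\E_0(X_0\otimes X_k)},\\
a(k)&=\sup_{l\geq0}\E\bigl(\norm{X_{-l}}^\delta\,\norm{\E_0(X_0\otimes X_k)-\E(X_0\otimes X_k)}\bigr),\\
b(k)&=\sup_{j\geq0}\E\bigl(\norm{X_0}^\delta\,\norm{\E_0(X_k\otimes X_{k+j})-\E(X_k\otimes X_{k+j})}\bigr),\\
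\gamma_{2,\delta}(k)&=\max(a(k),b(k)).
\end{align*}
In \cite{Big24} each tensor norm is written as an (essential) supremum over bilinear forms of norm at most $1$. This is the same quantity, since a separable space has a countable norming set.

Our proof uses one coefficient in place of $a$ and $b$. Let
\[
\xi_{j,i}=X_j\otimes X_i\quad(j<i),\qquad \xi_{i,i}=\tfrac12X_i\otimes X_i,
\]
and, for $k,l\geq0$ and $n\geq1$,
\[
\theta(k,l)=\E\bigl(\norm{X_{-l}}^\delta\,\norm{\E_{-l}\xi_{0,k}-\E\xi_{0,k}}\bigr),
\qquad
\Theta_n=\sum_{\substack{k,l\geq0\\0<k+l<n}}\theta(k,l).
\]
An unweighted double series of this kind occurs, for bounded real variables, in \cite[Corollary 2.1]{DR08}.

\begin{thm}\label{thm:main}
Suppose that $\E\norm{X_0}^{2+\delta}<\infty$ and that
\begin{enumerate}[label=(\alph*)]
\item\label{ha} $\sum_{k\geq1}\gamma(k)<\infty$;
\item\label{hb} $n^{-1/2}S_n$ converges in law to a Gaussian variable $G$;
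\item\label{hc} the family $(\norm{S_n}^2/n)_{n\geq1}$ is uniformly integrable.
\end{enumerate}
Let $\lambda=\sup_{k\geq1}\E\norm{S_k}^2/k$, which is finite by \ref{hc}, and $c_\delta=\lambda^{\delta/2}+\E\norm G^\delta$. Then for all $n\geq1$ and $M\geq0$,
\begin{equation}\label{eq:main}
\sup_{f\in\Lambda_{2+\delta}(\B,M)}\Delta_n(f)\leq n^{-\delta/2}\Bigl((c_\delta+M)\sum_{k\geq1}k^{\delta/2}\gamma(k)+\Theta_n+\frac{\E\norm{X_0}^{2+\delta}+\E\norm G^{2+\delta}}{(1+\delta)(2+\delta)}\Bigr),
\end{equation}
and
\begin{equation}\label{eq:Theta}
\Theta_n\leq\sum_{k=1}^{n-1}\bigl(k\,a(k)+(k+\tfrac12)\,b(k)\bigr)\leq\sum_{k=1}^{n-1}(2k+\tfrac12)\,\gamma_{2,\delta}(k).
\end{equation}
\end{thm}

Under the same hypotheses, \cite[Theorem 1.1]{Big24} asserts that, for some constant $c>0$, the left side of \eqref{eq:main} is at most
\begin{equation}\label{eq:printed}
n^{-\delta/2}\Bigl((c+M)\sum_{k\geq1}k^{\delta/2}\gamma(k)+\sum_{k=1}^n(k+2)\gamma_{2,\delta}(k)+\E\norm{X_0}^{2+\delta}+\E\norm G^{2+\delta}\Bigr).
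\end{equation}

\begin{rem}
The weight $k+2$ comes from the step
\[
\sum_{k,l\geq1,\ k+l<n}\min\bigl(\gamma_{2,\delta}(k),\gamma_{2,\delta}(l)\bigr)\leq\sum_{k=1}^{n-1}k\,\gamma_{2,\delta}(k)
\]
in \cite[Section 4.1]{Big24}. However, there are $2k-1$ pairs of positive integers with maximum $k$, and the step fails for the sequence $1,1,0,0,\dots$ when $n\geq5$. With the right count, the estimates of \cite{Big24} add up to the weight $(2k-1)+\frac12+1=2k+\frac12$, as in \eqref{eq:Theta}. The other constants in \eqref{eq:main} are no larger than those of \cite{Big24}, where $c=(2^\delta+2)\lambda^{\delta/2}+2^\delta(\E\norm G^2)^{\delta/2}$. The correction changes no order of convergence.
\end{rem}

The bound \eqref{eq:printed} can be $O(n^{-\delta/2})$ only if $\sum_kk\gamma_{2,\delta}(k)$ converges. In that case it holds as printed, with a constant that also depends on the dependence coefficients.

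\begin{cor}\label{cor:printed}
In addition to the hypotheses of Theorem \ref{thm:main}, suppose that $\sum_{k\geq1}k\gamma_{2,\delta}(k)<\infty$. Then there is $c>0$ such that, for all $n\geq1$ and $M\geq0$, the left side of \eqref{eq:main} is bounded by \eqref{eq:printed}.
\end{cor}

\section{The case of real-valued sequences}\label{sec:real}

Take $\B=\R$ and $\delta=1$. The function $f(x)=x^3/6$ belongs to $\Lambda_3(\R,0)$, and $\sqrt n\,\Delta_n(f)=|\E S_n^3|/(6n)$. The next result therefore shows that \eqref{eq:printed} can fail for every value of $c$. It plays no part in the proof of Theorem \ref{thm:main}.

\begin{prp}\label{prp:example}
There is an ergodic, stationary, adapted sequence of centered real variables in $\mathbb L^3$ which satisfies \ref{ha}, \ref{hb}, \ref{hc} and $\sum_{k\geq1}k^{1/2}\gamma(k)<\infty$, and for which
\[
\sup_{n\geq1}\Bigl(\frac{\E S_n^3}{6n}-\sum_{k=1}^n(k+2)\gamma_{2,1}(k)\Bigr)=\infty .
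\]
\end{prp}

We do not claim that the factor $2$ in \eqref{eq:Theta} is the smallest possible.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Take $G$ independent of $(X_i)_{i\in\Z}$. It is centered, by \ref{hb} and \ref{hc}. Put
\[
\Gamma=\sum_{k\geq1}k^{\delta/2}\gamma(k),\qquad
\rho=\frac{\E\norm{X_0}^{2+\delta}+\E\norm G^{2+\delta}}{(1+\delta)(2+\delta)} .
\]

\begin{lem}\label{lem:step}
Let $h:\B\to\R$ be twice Fr\'echet-differentiable, with $\norm{h''(x)-h''(y)}\leq\norm{x-y}^\delta$ for all $x,y$. Then for every $i\geq1$,
\[
\bigl|\E h(S_i)-\E h(S_{i-1}+G)\bigr|\leq\Theta_i+\lambda^{\delta/2}\Gamma+\norm{h''(0)}\sum_{k\geq i}\gamma(k)+\rho .
\]
\end{lem}

\begin{proof}
For $j<i$ we have $\norm{\E\xi_{j,i}}\leq\gamma(i-j)$. Using first \ref{hb} and \ref{hc}, then stationarity, and finally \ref{ha}, we get for every symmetric continuous bilinear form $A$
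\begin{equation}\label{eq:cov}
\tfrac12\E A(G,G)=\lim_{N\to\infty}\frac{\E A(S_N,S_N)}{2N}
=\lim_{N\to\infty}\sum_{k=0}^{N-1}\Bigl(1-\frac kN\Bigr)\dual A{\E\xi_{0,k}}
=\sum_{j\leq i}\dual A{\E\xi_{j,i}} .
\end{equation}

Define random bilinear forms $H_j$, $j\leq i$, by
\[
H_i=h''(S_{i-1}),\qquad H_j=\int_0^1h''(S_{j-1}+tX_j)\,dt\quad(1\leq j<i),\qquad H_j=0\quad(j\leq0).
\]
They are Bochner measurable, since $h''$ is continuous and $\B$ is separable. The moments of order $2+\delta$ make all the expectations below finite. As $h'(S_j)-h'(S_{j-1})=H_j(X_j,\cdot)$ for $1\leq j<i$, we have the exact identity
\[
h'(S_{i-1})(X_i)+\tfrac12h''(S_{i-1})(X_i,X_i)=h'(0)(X_i)+\sum_{j\leq i}\dual{H_j}{\xi_{j,i}} .
\]
Now expand $h(S_i)$ and $h(S_{i-1}+G)$ to second order at $S_{i-1}$. For an increment $y$, the remainder is at most $\norm y^{2+\delta}\int_0^1(1-t)t^\delta dt$ in absolute value. The terms $h'(0)(X_i)$ and $h'(S_{i-1})(G)$ have mean zero. By independence, the mean of $\frac12H_i(G,G)$ is given by \eqref{eq:cov} with $A=\E H_i$. Hence $\E h(S_i)-\E h(S_{i-1}+G)$ differs by at most $\rho$ from
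\begin{equation}\label{eq:series}
\sum_{j\leq i}\bigl(\E\dual{H_j}{\xi_{j,i}}-\dual{\E H_i}{\E\xi_{j,i}}\bigr)
=\sum_{j=1}^i\E\dual{H_j}{\xi_{j,i}-\E\xi_{j,i}}+\sum_{j<i}\dual{\E(H_j-H_i)}{\E\xi_{j,i}} .
\end{equation}

\emph{The covariances.} Fix $1\leq j\leq i$ and write $H_j=h''(0)+A_1+\dots+A_j$, where the $A_m$ are the successive increments of the list $h''(S_0),\dots,h''(S_{j-1}),H_j$. The constant $h''(0)$ contributes nothing. Each $A_m$ is $\F_m$-measurable and $\norm{A_m}\leq\norm{X_m}^\delta$, so
\[
\bigl|\E\dual{A_m}{\xi_{j,i}-\E\xi_{j,i}}\bigr|=\bigl|\E\dual{A_m}{\E_m\xi_{j,i}-\E\xi_{j,i}}\bigr|\leq\theta(i-j,j-m).
\]
When $m=j=i$ we have $A_m=0$. The other pairs $(j,m)$ give each $(k,l)$ with $0<k+l<i$ exactly once. Thus the first sum on the right of \eqref{eq:series} is at most $\Theta_i$ in absolute value.

\emph{The means.} Let $k=i-j\geq1$. If $j\geq1$, the difference
\[
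S_{i-1}-(S_{j-1}+tX_j)=(1-t)(S_{i-1}-S_{j-1})+t(S_{i-1}-S_j)
\]
is a convex combination of sums of at most $k$ consecutive variables, so its mean square norm is at most $\lambda k$. If $j\leq0$, then $\norm{H_i}\leq\norm{S_{i-1}}^\delta+\norm{h''(0)}$ and $\E\norm{S_{i-1}}^2\leq\lambda k$. In both cases Jensen's inequality gives
\[
\E\norm{H_j-H_i}\leq(\lambda k)^{\delta/2}+\norm{h''(0)}\,\mathbf 1_{k\geq i}.
\]
Multiplying by $\gamma(k)$ and summing over $k\geq1$ bounds the second sum, and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $f\in\Lambda_{2+\delta}(\B,M)$ and $0\leq i\leq n$, let
\[
h_i(x)=n^{1+\delta/2}\,\E f\bigl(n^{-1/2}(x+\sqrt{n-i}\,G)\bigr).
\]
Since $\norm G$ has all moments, we may differentiate under the expectation. So $h_i$ satisfies the hypothesis of Lemma \ref{lem:step}, and $\norm{h_i''(0)}\leq n^{\delta/2}(M+\E\norm G^\delta)$. As $G$ is a centered Gaussian variable, $h_{i-1}(x)=\E h_i(x+G)$. Therefore
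\begin{align*}
n^{1+\delta/2}\Delta_n(f)&=\Bigl|\sum_{i=1}^n\bigl(\E h_i(S_i)-\E h_i(S_{i-1}+G)\bigr)\Bigr|\\
&\leq n\bigl(\Theta_n+\lambda^{\delta/2}\Gamma+\rho\bigr)+n^{\delta/2}\bigl(M+\E\norm G^\delta\bigr)\sum_{k\geq1}\min(k,n)\gamma(k),
\end{align*}
and \eqref{eq:main} follows from $\min(k,n)\leq k^{\delta/2}n^{1-\delta/2}$.

Finally, $\theta(k,l)\leq a(k)$ for $0\leq l<k$, by the conditional Jensen inequality. By stationarity, $\theta(k,l)\leq b(l)$ for $1\leq k\leq l$, and $\theta(0,l)\leq b(l)/2$ for $l\geq1$. Summing these bounds gives \eqref{eq:Theta}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:printed}}

If $\Gamma=\infty$ there is nothing to prove. If $0<\Gamma<\infty$, apply \eqref{eq:main} and \eqref{eq:Theta} and take $c=c_\delta+\Gamma^{-1}\sum_{k\geq1}k\gamma_{2,\delta}(k)$. If $\Gamma=0$, then $\E_0\xi_{0,k}=0$, and hence $\theta(k,l)=0$, for all $k\geq1$. In this case $\Theta_n\leq\frac12\sum_{l=1}^{n-1}b(l)$ and any $c>0$ will do. \qed

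\subsection{Proof of Proposition \ref{prp:example}}

We use Baire's theorem. The perturbations are rare bursts with a Gaussian profile, which affect third moments and have almost no effect on second moments.

\medskip\noindent\emph{The space.} Let $(U_i)_{i\in\Z}$ be the coordinates on $[0,1]^\Z$ with the product Lebesgue measure, let $T$ be the shift, and let $\F_i=\sigma(U_j:j\leq i)$. The centered adapted sequences $Y=(Y_0\circ T^i)_{i\in\Z}$ with
\[
N(Y)=\norm{Y_0}_3+\sum_{k\geq1}k^{1/2}\norm{\E_0Y_k}_2<\infty
\]
form a Banach space with norm $N$. Let $\mathcal E_0$ be the subspace where $Y_0$ is bounded and depends on finitely many coordinates, and let $\mathcal E$ be its closure. A superscript will indicate the sequence to which a coefficient refers.

Every $Y\in\mathcal E$ satisfies $\sum_kk^{1/2}\gamma^Y(k)<\infty$, because $\gamma^Y(k)\leq\norm{Y_0}_2\norm{\E_0Y_k}_2$. By Gordin's theorem \cite{Gor69}, an ergodic stationary adapted centered sequence in $\mathbb L^2$ with $\sum_{k\geq1}\norm{\E_0Y_k}_2<\infty$ satisfies the CLT, with limiting variance $\lim_n\E(Y_1+\dots+Y_n)^2/n$. This gives \ref{hb}. It also gives \ref{hc}, since the second moments converge to that of the limit.

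By H\"older's inequality, each function
\[
\Phi_n(Y)=\frac{\E(Y_1+\dots+Y_n)^3}{6n}-\sum_{k=1}^n(k+2)\gamma^Y_{2,1}(k)
\]
is continuous on $\mathcal E$. It is thus enough to prove that, for each integer $R$, the open set $\{\sup_n\Phi_n>R\}$ is dense in $\mathcal E$.

\medskip\noindent\emph{The perturbation.} Fix an integer $m\geq3$. Let $w_j=\exp(-(j-m^2)^2/m^2)$ for $0\leq j\leq2m^2$, and $w_j=0$ otherwise. For $p\in\,]0,1[$, define $Z\in\mathcal E_0$ by
\[
Z_i=(m^2p)^{-1/3}\sum_jw_j\bigl(\mathbf 1_{U_{i-j}\leq p}-p\bigr).
\]
Let $p\to0$. Then $\norm{Z_0}_2\to0$. Moreover, uniformly in $k,l\geq0$, both $\E(Z_{-l}Z_0Z_k)$ and $\E|Z_{-l}Z_0Z_k|$ converge to
\[
t(k,l)=m^{-2}\sum_jw_{j-l}w_jw_{j+k}.
\]
Indeed, removing the centering changes $Z_i$ by a constant $O(p^{2/3})$ and makes it nonnegative. In the expectation of the resulting product, the terms with a single coordinate give $t(k,l)$, and the others give $O(p)$.

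We have
\[
(x-l)^2+x^2+(x+k)^2=3\Bigl(x+\frac{k-l}3\Bigr)^2+\frac23(k^2+kl+l^2).
\]
Also, the sum over $\Z$ of a nonnegative unimodal function is at most its maximum plus its integral. Hence
\[
t(k,l)\leq u_m(\max(k,l)),\qquad\text{where}\quad u_m(k)=m^{-2}\bigl(1+m\sqrt{\pi/3}\bigr)e^{-2k^2/(3m^2)} .
\]
The subtracted means in $a^Z(k)$ and $b^Z(k)$ contribute at most $\norm{Z_0}_2^3$, and $\E_0Z_k=0$ for $k>2m^2$. It follows that
\begin{equation}\label{eq:small}
\limsup_{p\to0}\gamma_{2,1}^Z(k)\leq u_m(k),\qquad\limsup_{p\to0}N(Z)\leq u_m(0)^{1/3}=O(m^{-1/3}).
\end{equation}
For $n=m^3$, keeping only the indices $1\leq s\leq n-2m^2$ below, we get
\[
\lim_{p\to0}\E(Z_1+\dots+Z_n)^3=m^{-2}\sum_{s\in\Z}\Bigl(\sum_{i=1}^nw_{i-s}\Bigr)^3\geq m^{-2}(n-2m^2)\Bigl(\sum_jw_j\Bigr)^3 .
\]
As $m\to\infty$, comparison with integrals gives $\sum_jw_j\sim m\sqrt\pi$ and $\sum_{k\geq1}(k+2)u_m(k)\sim m\sqrt{3\pi}/4$. Consequently
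\begin{equation}\label{eq:large}
\liminf_{p\to0}\Phi_{m^3}(Z)\geq\Bigl(\frac{\pi^{3/2}}6-\frac{\sqrt{3\pi}}4+o(1)\Bigr)m ,
\end{equation}
which tends to infinity with $m$, because $2\pi>3\sqrt3$.

\medskip\noindent\emph{Density.} Let $Y\in\mathcal E_0$. Then $\gamma^Y_{2,1}(k)=0$ for large $k$, and only $O(n)$ of the moments $\E(Y_iY_jY_k)$ with $1\leq i,j,k\leq n$ are nonzero. So $\inf_n\Phi_n(Y)>-\infty$.

Expand the products in $\Phi_n(Y+Z)$, using the triangle inequality in $a$ and $b$. Each mixed term has three factors, of which one or two come from $Z$ and the rest are bounded. Since $\norm{Z_0}_2\to0$, such a term tends to $0$ with $p$, uniformly in its indices. Thus, for fixed $m$ and $n$,
\[
\liminf_{p\to0}\Phi_n(Y+Z)\geq\Phi_n(Y)+\liminf_{p\to0}\Phi_n(Z).
\]
Choose $m$ large and then $p$ small. By \eqref{eq:small} and \eqref{eq:large}, we obtain $\Phi_{m^3}(Y+Z)>R$ with $N(Z)$ as small as we wish. This proves the density, and the proposition. \qed

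\end{document}
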